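\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title[The second Bohr radius of the hypercone]
{The exact value of the second Bohr radius of the hypercone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressions of positive Toeplitz matrices are used to determine, in every dimension, Aizenberg's second Bohr radius $B(\Omega_n)$ of the hypercone $\Omega_n=\{z\in\CC^n:\ |z_1|+\cdots+|z_n|<1\}$. We prove that $B(\Omega_n)$ is the positive solution of the equation
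$$
\sum_{\alpha\neq 0}\frac{|\alpha|!}{\alpha!}\,\frac{\alpha^\alpha}{|\alpha|^{|\alpha|}}\,r^{|\alpha|}=\frac12 .
$$
In particular, $B(\Omega_2)=0.19137\ldots$ and $nB(\Omega_n)\to 0.44666\ldots$. This closes the gap between the lower and upper estimates obtained by Aizenberg in 2000.

The main tool is a Wiener type inequality for functions with positive real part on $\Omega_n$, in which the higher coefficients are controlled by the defect of the linear part. We identify the extremal functions in this class. We also show that Aizenberg's general lower bound $1-(2/3)^{1/n}$ is optimal among bounded complete Reinhardt domains.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Preliminaries on majorant series on the hypercone
\item[2.] Wiener type inequalities for second differences
\item[3.] A weighted Chebyshev inequality for the simplex
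\item[4.] Coefficient inequalities for functions with positive real part
\item[5.] The Bohr radius $B(\Omega_n)$ and the extremal functions
\item[6.] Optimality of the lower bound for general Reinhardt domains
\end{enumerate}
\quad References
}

\section*{Introduction}

A theorem of Bohr \cite{Bo}, in the sharp form due to M.~Riesz, Schur and Wiener, says that every holomorphic function $f(z)=\sum_{k\geq0}c_kz^k$ with $|f|\leq 1$ on the unit disc $\DD$ satisfies
$$
\sum_{k=0}^\infty |c_k|r^k\leq 1,\qquad 0\leq r\leq \frac13,
$$
and that no larger radius has this property.

There are two standard extensions to a bounded complete Reinhardt domain $D\subset\CC^n$. The first Bohr radius $K(D)$, due to Boas and Khavinson \cite{BK}, is the largest $r$ such that $\sum_\alpha|c_\alpha z^\alpha|\leq1$ on $rD$ whenever $f=\sum_\alpha c_\alpha z^\alpha$ is bounded by $1$ on $D$. For the polydisc it is asymptotic to $\sqrt{(\log n)/n}$ (see \cite{DFOOS}, \cite{BPS}, and \cite{PT} for a remainder term). The {\it second Bohr radius} $B(D)$ was introduced by Aizenberg \cite{Ai}. It is the largest $r$ such that, for the same functions,
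$$
\cM_D(f,r):=\sum_{\alpha\in\ZZ_+^n}\ \sup_{z\in rD}|c_\alpha z^\alpha|\leq 1 .
$$

Aizenberg proved that $B(D)\geq 1-(2/3)^{1/n}$ for every $D$. He showed that this has the correct order for the {\it hypercone}
$$
\Omega_n:=\{z\in\CC^n:\ |z_1|+\cdots+|z_n|<1\},
$$
by proving that
$$
1-\left(\frac23\right)^{1/n}\leq B(\Omega_n)<\frac{0.446663}{n}
\qquad\text{and}\qquad
0.1835<B(\Omega_2)<0.191373 .
$$
The lower bound is asymptotic to $(\log\frac32)/n=0.405\ldots/n$. Further estimates for second Bohr radii can be found in \cite{Boa}, \cite{DGM}, \cite{Das} and \cite{H}. The last of these, from 2026, records that the exact values are unknown in higher dimensions. To our knowledge, $B(\Omega_n)$ has not been determined for any $n\geq2$, and neither has its asymptotic constant.

The purpose of this paper is to find $B(\Omega_n)$ for all $n$. For $\alpha\in\ZZ_+^n$ with $|\alpha|=k$, set
$$
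m_\alpha:=\frac{\alpha_1^{\alpha_1}\cdots\alpha_n^{\alpha_n}}{k^k},\qquad
w_\alpha:=\frac{k!}{\alpha!}\,m_\alpha,\qquad
W_n(r):=\sum_{\alpha\neq0}w_\alpha r^{|\alpha|},
$$
where $0^0=1$. Let $\rho_n$ be the positive solution of $W_n(r)=\frac12$. Our main result (Corollary \ref{main}) is that
$$
B(\Omega_n)=\rho_n,\qquad n\geq 1 .
$$
The inequality $B(\Omega_n)\leq\rho_n$ follows from Aizenberg's test functions, the M\"obius transforms of $z_1+\cdots+z_n$. We recall it in Section 1. The reverse inequality is new.

Our argument resembles the scheme used by Popescu \cite{Po} for free holomorphic functions on polyballs, which goes back in part to \cite{PPS}. One compresses a positive Toeplitz operator to the span of a few vectors, reads off a Wiener type inequality from the resulting matrix, and sums. In \cite{Po} the vectors are monomials, and the coefficients are controlled by the defect $1-f(0)$. On the hypercone this choice reproduces the general lower bound. In Section 2 we compress instead to {\it differences} of consecutive monomials. This controls the second differences of the homogeneous terms by the defect of the {\it linear} part.

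The resulting estimate is strong on the real simplex, which lies in the boundary of $\Omega_n$. In Section 3 we extend it to complex points by a weighted Chebyshev inequality. In Section 4 we deduce inequalities of the following form for $g=\sum_{\alpha\neq0}c_\alpha z^\alpha$ with $\Re g\geq-\frac12$:
$$
m_\alpha|c_\alpha|\leq w_\alpha+\sum_{i=1}^n C_{\alpha,i}\,(1-|c_{e_i}|),
$$
where the constants $C_{\alpha,i}$ are explicit. Thus a coefficient of $g$ can exceed the corresponding coefficient of the test function only at the expense of the linear part.

In Section 5 we show that this exchange is never profitable when $r\leq\rho_n$. More precisely,
$$
\cM_{\Omega_n}(g,r)\leq W_n(r)-\frac r{50}\sum_{i=1}^n(1-|c_{e_i}|),\qquad 0\leq r\leq\rho_n .
$$
This gives the value of $B(\Omega_n)$ and the extremal functions. In Section 6 we prove that the second Bohr radius of $\{\sum_i|z_i|^p<1\}$ tends to $1-(2/3)^{1/n}$ as $p\to0$, so the general lower bound cannot be improved.

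The first Bohr radius of the hypercone, for which \cite{Ai} gives $\frac13e^{-1/3}\leq K(\Omega_n)\leq\frac13$, is not determined here.

\section{Preliminaries on majorant series on the hypercone}

Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$. For $z\in\CC^n$ we write
$$
s(z):=z_1+\cdots+z_n,\qquad |z|:=(|z_1|,\ldots,|z_n|),\qquad \|z\|_1:=s(|z|).
$$
The real simplex is $\Delta:=\{y\in[0,\infty)^n:\ s(y)=1\}$. The coefficient of $z^\alpha$ in a polynomial $Q$ is denoted by $[z^\alpha]Q$. A multi-index is called {\it mixed} if it has at least two nonzero entries.

Let $\alpha\neq0$. By the weighted arithmetic--geometric mean inequality, the maximum of $y^\alpha$ over $\{y\in[0,\infty)^n:\ s(y)\leq1\}$ equals $m_\alpha$ and is attained only at $\alpha/|\alpha|$. Hence
$$
\cM(f,r):=\cM_{\Omega_n}(f,r)=\sum_\alpha m_\alpha|c_\alpha|r^{|\alpha|}.
$$
The number $w_\alpha$ is a multinomial probability, so $0<w_\alpha\leq1$. Also $w_{ke_i}=1$. Consequently, $W_n$ increases continuously from $0$ to $\infty$ on $[0,1)$, and $\rho_n$ is well defined. We have
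\begin{equation}\label{Wexp}
W_n(r)=nr+\frac{n(n+3)}4\,r^2+\frac{n(n^2+9n+17)}{27}\,r^3+\cdots .
\end{equation}

The argument for part (i) of the next proposition is due to Aizenberg \cite{Ai}.

\begin{proposition}\label{prelim}
The following statements hold.
\begin{enumerate}
\item[(i)] $B(\Omega_n)\leq\rho_n$.
\item[(ii)] $\rho_2<0.195$, and $\rho_n<\frac5{11n+3}$ for $n\geq3$.
\item[(iii)] $n\rho_n\to c$, where $c=0.44666\ldots$ is the positive solution of $\sum_{k\geq1}(c/k)^k=\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<a<1$, the function
$$
f_a:=\frac{a-s}{1-as}=a-(1-a^2)\sum_{k\geq1}a^{k-1}s^k
$$
is bounded by $1$ on $\Omega_n$, and $\cM(f_a,r)=a+(1-a^2)a^{-1}W_n(ar)$. If $\cM(f_a,r)\leq1$, then $W_n(ar)\leq a/(1+a)$. Letting $a\to1$ gives (i).

For $n=2$ and $r=0.195$, the three terms displayed in \eqref{Wexp} add up to more than $0.506$. For $r=5/(11n+3)$, the first two terms add up to
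$$
\frac12+\frac{3(n^2+n-6)}{4(11n+3)^2}.
$$
This proves (ii).

For fixed $k$, there are $\binom nk$ multi-indices of length $k$ with entries in $\{0,1\}$, each with $w_\alpha=k!/k^k$. There are $O(n^{k-1})$ others. Hence $n^{-k}\sum_{|\alpha|=k}w_\alpha\to k^{-k}$. These numbers are at most $1$, so $W_n(x/n)\to\sum_{k\geq1}(x/k)^k$ for $0\leq x<1$. Part (iii) follows by monotonicity.
\end{proof}

As is customary in this subject (see \cite{AAD} and \cite{Po}), we pass from bounded functions to functions with values in a half-plane. Let $\cP_n$ be the set of holomorphic functions $g$ on $\Omega_n$ with $g(0)=0$ and $\Re g\geq-\frac12$. For $g\in\cP_n$ we write
$$
g=\sum_{\alpha\neq0}c_\alpha z^\alpha=\sum_{k\geq1}P_k,
$$
where $P_k$ is homogeneous of degree $k$, and we put $P_0:=1$.

We call $g$ {\it normalized} if $c_{e_i}\geq0$ for every $i$. This can be arranged by rotating the variables, which does not change any $|c_\alpha|$. The basic example is $g=s/(1-s)$, for which $m_\alpha c_\alpha=w_\alpha$ and $\cM(g,r)=W_n(r)$.

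\section{Wiener type inequalities for second differences}

In this section we compress the Toeplitz matrix of a slice of $g$ to two different pairs of vectors. The first pair gives the classical coefficient estimate. The second gives the estimate on which the paper rests.

\begin{proposition}\label{toeplitz}
Let $g\in\cP_n$ and $\|z\|_1\leq1$. Then $|P_k(z)|\leq1$ for $k\geq1$, and
$$
|P_j(z)-2P_{j-1}(z)+P_{j-2}(z)|\leq 2\,(1-\Re P_1(z)),\qquad j\geq2 .
$$
Moreover, $m_\alpha|c_\alpha|\leq1$ for every $\alpha\neq0$.
\end{proposition}

\begin{proof}
The function $\zeta\mapsto1+2g(\zeta z)=1+2\sum_{k\geq1}P_k(z)\zeta^k$ has nonnegative real part on $\DD$. Set $P_{-k}(z):=\overline{P_k(z)}$. By the Carath\'eodory--Toeplitz theorem, the formula
$$
\langle\zeta^i,\zeta^l\rangle:=P_{i-l}(z),\qquad i,l\geq0,
$$
defines a positive semidefinite sesquilinear form on the polynomials in $\zeta$. The Gram matrix of the pair $1,\zeta^k$ is positive, so $|P_k(z)|\leq1$. The Gram matrix of the pair $1-\zeta$, $\zeta^j-\zeta^{j-1}$ is
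$$
\begin{pmatrix}2-2\Re P_1(z)&\overline{q}\\ q&2-2\Re P_1(z)\end{pmatrix},
\qquad q:=P_j(z)-2P_{j-1}(z)+P_{j-2}(z).
$$
Its positivity gives the second inequality. The last assertion is Cauchy's estimate for $P_k$ on the torus $|z|=\alpha/k$, where $k=|\alpha|$.
\end{proof}

For normalized $g\in\cP_n$, define
$$
\delta_i:=1-c_{e_i}\in[0,1],\qquad \delta(z):=\sum_{i=1}^n\delta_iz_i,
$$
so that $P_1=s-\delta$. For $j\geq2$, let
$$
Q_j:=P_j-2sP_{j-1}+s^2P_{j-2},
$$
which is homogeneous of degree $j$.

\begin{corollary}\label{second}
If $g\in\cP_n$ is normalized, then
\begin{equation}\label{Qbound}
|Q_j(y)|\leq2\,\delta(y)\,s(y)^{j-1},\qquad y\in[0,\infty)^n,\ j\geq2 .
\end{equation}
Moreover, for $k\geq2$,
\begin{equation}\label{decomp}
P_k=s^k-k\,\delta\,s^{k-1}+R_k,\qquad\text{where}\quad
R_k:=\sum_{j=2}^k(k-j+1)s^{k-j}Q_j .
\end{equation}
\end{corollary}

\begin{proof}
On $\Delta$ we have $s=1$ and $1-P_1=\delta$. Thus \eqref{Qbound} follows from Proposition \ref{toeplitz} and homogeneity. By the definition of $Q_j$,
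$$
(1-s)^2\sum_{k\geq0}P_k=1-s-\delta+\sum_{j\geq2}Q_j .
$$
Dividing by $(1-s)^2$ and comparing homogeneous parts gives \eqref{decomp}.
\end{proof}

\section{A weighted Chebyshev inequality for the simplex}

In this section we pass from bounds on $\Delta$ to bounds on the whole boundary of $\Omega_n$. We restrict polynomials to the complexified ellipses that occur in the work of Lundin \cite{Lu} and Baran \cite{Ba} on extremal plurisubharmonic functions. On each ellipse we use the classical zero counting argument (see \cite{DS}), with the Bernstein--Szeg\H{o} polynomials \cite[Section 2.6]{Sz} as comparison functions.

\begin{theorem}\label{cheb}
Let $n\geq2$, and let $\delta(z)=\sum_i\delta_iz_i$ with $\delta_i\geq0$. Let $Q$ be a homogeneous polynomial of degree $j\geq1$ with real coefficients such that $|Q|\leq\delta$ on $\Delta$. If $\|z\|_1=1$ and $t\in[0,1]$ is defined by $|s(z)|=\frac{2t}{1+t^2}$, then
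$$
|Q(z)|\leq\left(\frac2{1+t^2}\right)^{j-1}\delta(|z|).
$$
\end{theorem}

\begin{proof}
By continuity, we may assume that $0<t<1$ and that every $\delta_i$ is positive. After multiplying $z$ by a unimodular constant, we may also assume that $s(z)>0$.

Squares of vectors will be taken coordinatewise. Write $z=u^2$ with $u\in\CC^n$. Since $\sum|u_i|^2=1$ and $\sum u_i^2=2t/(1+t^2)$, there are orthonormal vectors $a,b\in\RR^n$ such that
$$
u=\frac{(1+t)a+i(1-t)b}{\sqrt{2(1+t^2)}} .
$$
Define
$$
v(\zeta):=\tfrac14\big((1+\zeta)a+i(1-\zeta)b\big)^2,\qquad G(\zeta):=Q(v(\zeta)).
$$
Then $G$ is a polynomial of degree at most $2j$, and
\begin{equation}\label{Gt}
G(t)=\left(\frac{1+t^2}2\right)^jQ(z).
\end{equation}
For $\zeta=e^{2i\theta}$ we have $v(\zeta)=\zeta\,y(\zeta)$, where $y(\zeta):=(a\cos\theta+b\sin\theta)^2\in\Delta$. Therefore, on the unit circle $\TT$, the function $\zeta^{-j}G(\zeta)$ is real and has modulus at most
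$$
V(\zeta):=\delta(y(\zeta)).
$$

The function $V$ is a strictly positive trigonometric polynomial of degree at most one in $\zeta$. By the Fej\'er--Riesz theorem, $V=|h|^2$ on $\TT$, where $h(\zeta)=h_0+h_1\zeta$ and $|h_1|<|h_0|$. Put $h^*(\zeta):=\bar h_1+\bar h_0\zeta$ and, for $\omega\in\TT$,
$$
F_\omega(\zeta):=\tfrac12\left(\omega h(\zeta)^2+\bar\omega\,\zeta^{2j-2}h^*(\zeta)^2\right).
$$
On $\TT$ we have $\zeta^{-j}F_\omega=\Re(\omega\zeta^{-j}h^2)$. The curve $\omega\zeta^{-j}h^2$ has winding number $-j$ about the origin. Hence there are $2j$ points of $\TT$, in cyclic order, at which $\zeta^{-j}F_\omega$ takes the values $V$ and $-V$ alternately.

Let $0\leq\lambda<1$. By this alternation, the nonzero polynomial $F_\omega-\lambda G$ has $2j$ distinct zeros on $\TT$. Its degree is at most $2j$, so it has no other zeros. In particular,
$$
\lambda G(t)\neq F_\omega(t),\qquad 0\leq\lambda<1,\ \omega\in\TT .
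$$
Since $|h^*(t)|<|h(t)|$, the points $F_\omega(t)$, $\omega\in\TT$, form a nondegenerate ellipse centered at the origin. This ellipse meets every ray from the origin. Consequently,
\begin{equation}\label{Gbound}
|G(t)|\leq\max_{\omega\in\TT}|F_\omega(t)|\leq\tfrac12\left(|h(t)|^2+|h^*(t)|^2\right).
\end{equation}

Finally, $V(\pm1)=|h_0|^2+|h_1|^2\pm2\Re(\bar h_0h_1)$, while $V(1)=\delta(a^2)$ and $V(-1)=\delta(b^2)$. It follows that
\begin{equation*}
\begin{split}
|h(t)|^2+|h^*(t)|^2&=(1+t^2)(|h_0|^2+|h_1|^2)+4t\,\Re(\bar h_0h_1)\\
&=\frac{(1+t)^2}2\,\delta(a^2)+\frac{(1-t)^2}2\,\delta(b^2)=(1+t^2)\,\delta(|z|).
\end{split}
\end{equation*}
Together with \eqref{Gt} and \eqref{Gbound}, this proves the theorem.
\end{proof}

The following elementary estimate will be used to sum over $j$.

\begin{lemma}\label{elem}
Let $S_k(t):=1+2t+\cdots+(k-1)t^{k-2}$. For $k\geq4$ and $0\leq t\leq1$,
$$
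S_k(t)\leq\tfrac32(1+t^2)^{k-1}.
$$
\end{lemma}

\begin{proof}
The case $k=4$ follows from the identity
$$
\tfrac32(1+t^2)^3-S_4(t)=\tfrac32t^6+\tfrac92\left(t^2-\tfrac19\right)^2+\tfrac52\left(t-\tfrac25\right)^2+\tfrac2{45}.
$$
For $k\geq4$, the last three terms of $S_k$ give
$$
S_k(t)\geq(k-2)t^{k-3}+t^{k-4}(1+t^2)\geq kt^{k-3}.
$$
Hence $S_{k+1}(t)=S_k(t)+kt^{k-1}\leq(1+t^2)S_k(t)$, and the lemma follows by induction.
\end{proof}

\section{Coefficient inequalities for functions with positive real part}

We now compare the coefficients of an arbitrary $g\in\cP_n$ with those of $s/(1-s)$. In degrees two and three we use interpolation formulas. In higher degrees we use Theorem \ref{cheb}.

\begin{theorem}\label{coeff}
Let $n\geq2$, $g\in\cP_n$, and $\delta_i=1-|c_{e_i}|$. Let $i,j,l$ denote distinct indices. Then the following statements hold.
\begin{enumerate}
\item[(i)] If $\alpha=ke_i$ with $k\geq1$, then $m_\alpha|c_\alpha|\leq w_\alpha$.
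\item[(ii)] If $\alpha=e_i+e_j$, then $m_\alpha|c_\alpha|\leq w_\alpha+\delta_i+\delta_j$.
\item[(iii)] If $\alpha=2e_i+e_j$, then $m_\alpha|c_\alpha|\leq w_\alpha+\frac4{27}(22\delta_i+19\delta_j)$.
\item[(iv)] If $\alpha=e_i+e_j+e_l$, then $m_\alpha|c_\alpha|\leq w_\alpha+\frac{46}{27}(\delta_i+\delta_j+\delta_l)$.
\item[(v)] If $|\alpha|=k\geq4$, then $m_\alpha|c_\alpha|\leq w_\alpha+\frac32\,2^k\,\delta(\alpha/k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $g$ is normalized. Part (i) is contained in Proposition \ref{toeplitz}, since $w_{ke_i}=1$.

Fix $\alpha$ with $|\alpha|=k\geq2$, and put
$$
d:=\delta(\alpha)=\sum_i\alpha_i\delta_i,\qquad \gamma:=[z^\alpha]R_k .
$$
By \eqref{decomp}, we have $m_\alpha c_\alpha=w_\alpha(1-d)+m_\alpha\gamma$. We claim that, for any number $E$,
\begin{equation}\label{principle}
E\geq\max\{m_\alpha|\gamma|,\,d\}\quad\Longrightarrow\quad
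m_\alpha|c_\alpha|\leq w_\alpha+E-w_\alpha d .
\end{equation}
If $d\leq1$, this is the triangle inequality. If $d>1$, then
$$
w_\alpha+E-w_\alpha d\geq w_\alpha+(1-w_\alpha)d\geq1\geq m_\alpha|c_\alpha|
$$
by Proposition \ref{toeplitz}. This proves the claim, and it remains to estimate $\gamma$.

In parts (ii)--(iv) we relabel the indices as $1,2,3$ and set the variables that do not occur in $z^\alpha$ equal to zero. Every value of $Q_2$ or $Q_3$ below is estimated by \eqref{Qbound}.

For (ii), we have $m_\alpha=\frac14$, $w_\alpha=\frac12$, and
$$
\gamma=Q_2(1,1)-Q_2(1,0)-Q_2(0,1).
$$
Thus $|\gamma|\leq4d+2d=6d$, and we apply \eqref{principle} with $E=\frac32d$.

For (iii), we have $m_\alpha=\frac4{27}$, $w_\alpha=\frac49$, $d=2\delta_1+\delta_2$, and $R_3=Q_3+2sQ_2$. Checking on monomials, one finds that
\begin{equation*}
\begin{split}
[z_1^2z_2]\,Q_3&=\tfrac18Q_3(3,1)-\tfrac1{24}Q_3(1,3)-\tfrac{10}3Q_3(1,0)+Q_3(0,1),\\
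[z_1^2z_2]\,(sQ_2)&=Q_2(1,1)-Q_2(0,1).
\end{split}
\end{equation*}
The first expression has modulus at most
$$
4(3\delta_1+\delta_2)+\tfrac43(\delta_1+3\delta_2)+\tfrac{20}3\delta_1+2\delta_2=20\delta_1+10\delta_2 .
$$
The second has modulus at most $4\delta_1+6\delta_2$. Hence $|\gamma|\leq28\delta_1+22\delta_2$, and we apply \eqref{principle} with $E=\frac4{27}(28\delta_1+22\delta_2)$.

For (iv), we have $m_\alpha=\frac1{27}$ and $w_\alpha=\frac29$. With indices ranging over $\{1,2,3\}$,
\begin{equation*}
\begin{split}
[z_1z_2z_3]\,Q_3&=Q_3(1,1,1)-\sum_{i<j}Q_3(e_i+e_j)+\sum_iQ_3(e_i),\\
[z_1z_2z_3]\,(sQ_2)&=Q_2(1,1,1)-\sum_iQ_2(e_i).
\end{split}
\end{equation*}
These expressions have moduli at most $18d+16d+2d=36d$ and $6d+2d=8d$, respectively. Hence $|\gamma|\leq52d$, and we apply \eqref{principle} with $E=\frac{52}{27}d$.

For (v), choose $\epsilon\in\TT$ with $\epsilon\gamma=|\gamma|$. For $2\leq j\leq k$, let $q_j$ be the polynomial whose coefficients are the real parts of those of $\epsilon Q_j$. Then $|q_j|\leq|Q_j|\leq2\delta$ on $\Delta$, and the polynomial
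$$
R:=\sum_{j=2}^k(k-j+1)s^{k-j}q_j
$$
satisfies $[z^\alpha]R=|\gamma|$. Let $\|z\|_1=1$, and let $t$ be as in Theorem \ref{cheb}. That theorem and Lemma \ref{elem} give
\begin{equation*}
\begin{split}
|R(z)|&\leq2\,\delta(|z|)\sum_{j=2}^k(k-j+1)\left(\frac{2t}{1+t^2}\right)^{k-j}\left(\frac2{1+t^2}\right)^{j-1}\\
&=2^k\,\delta(|z|)\,\frac{S_k(t)}{(1+t^2)^{k-1}}\leq\frac32\,2^k\,\delta(|z|).
\end{split}
\end{equation*}
Cauchy's estimate on the torus $|z|=\alpha/k$ yields $m_\alpha|\gamma|\leq E:=\frac32\,2^kd/k$. Since $E\geq d$, part (v) follows from \eqref{principle}.
\end{proof}

\section{The Bohr radius $B(\Omega_n)$ and the extremal functions}

In this section we sum the inequalities of Theorem \ref{coeff} and obtain the main result. Let
$$
N_k:=\binom{n+k-1}k-n
$$
be the number of mixed multi-indices of length $k$. For $0\leq r<\frac12$, define
\begin{equation}\label{Theta}
\Theta_n(r):=(n-1)r+\frac{(n-1)(23n+118)}{27}\,r^2+\frac3{2n}\sum_{k=4}^\infty N_k\,2^kr^{k-1}.
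\end{equation}
This quantity will bound the gain in the nonlinear terms per unit of loss in the linear terms.

\begin{lemma}\label{num}
If $n\geq2$ and $0\leq r\leq\rho_n$, then $\Theta_n(r)<0.98$.
\end{lemma}

\begin{proof}
The function $\Theta_n$ is increasing. By Proposition \ref{prelim}, it suffices to take $r=0.195$ for $n=2$, and $r=5/(11n+3)$ for $n\geq3$. Denote the three summands in \eqref{Theta} by $T_1,T_2,T_3$. With $q:=2r$,
$$
T_3=\frac3{nq}\left[\frac1{(1-q)^n}-\sum_{k=0}^3\binom{n+k-1}kq^k-\frac{nq^4}{1-q}\right].
$$
For $n\leq4$, substitution gives the following upper bounds.
$$
\begin{array}{c|c|ccc|c}
n&r&T_1&T_2&T_3&\Theta_n(r)\\ \hline
2&0.195&0.195&0.231&0.531&0.957\\
3&5/36&0.278&0.268&0.430&0.976\\
4&5/47&0.320&0.265&0.342&0.927
\end{array}
$$

Now let $n\geq5$. A direct calculation shows that
$$
\frac23-T_1-T_2=\frac{118n^2-107n+3517}{27(11n+3)^2}>0 .
$$
Replacing $N_k$ by $\binom{n+k-1}k$, we also obtain
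$$
T_3\leq\frac32\sum_{k=4}^\infty\frac{2^k}{k!}\prod_{i=1}^{k-1}\frac{5(n+i)}{11n+3}.
$$
Each factor in the product decreases with $n$. Hence the right-hand side is at most its value at $n=5$, which is
$$
\frac{87}{25}\left[\left(\frac{29}{24}\right)^5-1-5\cdot\frac5{29}-15\left(\frac5{29}\right)^2-35\left(\frac5{29}\right)^3\right]<0.309 .
$$
Thus $\Theta_n(r)<\frac23+0.309<0.98$.
\end{proof}

\begin{theorem}\label{extremal}
Let $n\geq2$, $g\in\cP_n$, and $0<r\leq\rho_n$. Then
$$
\cM(g,r)\leq W_n(r)-\frac r{50}\sum_{i=1}^n(1-|c_{e_i}|).
$$
Moreover, $\cM(g,r)=W_n(r)$ if and only if
$$
g(z)=\frac{\omega_1z_1+\cdots+\omega_nz_n}{1-\omega_1z_1-\cdots-\omega_nz_n}
\qquad\text{for some }\omega_1,\ldots,\omega_n\in\TT .
$$
\end{theorem}

\begin{proof}
Assume that $g$ is normalized, and set
$$
\Sigma:=\sum_{i=1}^n\delta_i,\qquad X_k:=\sum_{|\alpha|=k}(m_\alpha|c_\alpha|-w_\alpha).
$$
Then $X_1=-\Sigma$. For $k\geq2$, Theorem \ref{coeff}(i) shows that only mixed multi-indices can make a positive contribution to $X_k$. Part (ii) of that theorem gives $X_2\leq(n-1)\Sigma$. Parts (iii) and (iv) give
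$$
X_3\leq\left[\frac{164}{27}(n-1)+\frac{46}{27}\binom{n-1}2\right]\Sigma=\frac{(n-1)(23n+118)}{27}\,\Sigma .
$$
By symmetry, the sum of $\alpha_i/k$ over the mixed multi-indices of length $k$ equals $N_k/n$ for each $i$. Hence part (v) gives
$$
X_k\leq\frac3{2n}\,N_k\,2^k\,\Sigma,\qquad k\geq4 .
$$
Summing over $k$ and applying Lemma \ref{num}, we obtain
$$
\cM(g,r)-W_n(r)=\sum_{k\geq1}X_kr^k\leq-r\,(1-\Theta_n(r))\,\Sigma\leq-\frac r{50}\,\Sigma .
$$

If $\cM(g,r)=W_n(r)$, then $\delta=0$. By \eqref{Qbound}, each $Q_j$ vanishes on $[0,\infty)^n$, and hence identically. Now \eqref{decomp} gives $g=s/(1-s)$. Undoing the normalization yields the stated form. The converse was noted in Section 1.
\end{proof}

We can now determine the second Bohr radius of the hypercone.

\begin{corollary}\label{main}
For every $n\geq1$, the following statements hold.
\begin{enumerate}
\item[(i)] If $f$ is holomorphic on $\Omega_n$, with $f(0)\geq0$ and $\Re f\leq1$, then
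$$
\cM(f,r)\leq f(0)+2(1-f(0))W_n(r)\leq1,\qquad 0\leq r\leq\rho_n .
$$
\item[(ii)] $B(\Omega_n)=\rho_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a:=f(0)$. If $a=1$, then $f$ is constant by the maximum principle. Otherwise
$$
g:=\frac{a-f}{2(1-a)}\in\cP_n\qquad\text{and}\qquad \cM(f,r)=a+2(1-a)\cM(g,r).
$$
We have $\cM(g,r)\leq W_n(r)\leq\frac12$, by Theorem \ref{extremal} if $n\geq2$ and by Proposition \ref{toeplitz} if $n=1$. This proves (i).

If $|f|\leq1$, then a unimodular multiple of $f$ satisfies the hypotheses of (i). Hence $B(\Omega_n)\geq\rho_n$. Proposition \ref{prelim}(i) gives the reverse inequality.
\end{proof}

For $n=1$ we have $W_1(r)=r/(1-r)$, and we recover the radius $\frac13$. Solving $W_n(r)=\frac12$ numerically gives $B(\Omega_2)=0.19137\ldots$ and $B(\Omega_3)=0.1340\ldots$. Proposition \ref{prelim}(iii) yields the asymptotic behaviour.

\begin{corollary}
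We have
$$
\lim_{n\to\infty}nB(\Omega_n)=c=0.44666\ldots,\qquad\text{where}\quad\sum_{k=1}^\infty\left(\frac ck\right)^k=\frac12 .
$$
\end{corollary}

\section{Optimality of the lower bound for general Reinhardt domains}

The number $1-(2/3)^{1/n}$ is the solution of $\sum_{\alpha\neq0}r^{|\alpha|}=\frac12$. Since $w_\alpha<1$ for mixed $\alpha$, Corollary \ref{main} shows that $B(\Omega_n)$ is strictly larger when $n\geq2$. In this section we show that Aizenberg's general bound is nevertheless optimal. For $p>0$, let
$$
\Omega_{n,p}:=\{z\in\CC^n:\ |z_1|^p+\cdots+|z_n|^p<1\}.
$$

\begin{theorem}
For every $n\geq1$,
$$
\lim_{p\to0}B(\Omega_{n,p})=1-\left(\frac23\right)^{1/n}.
$$
Consequently, this number is the infimum of $B(D)$ over all bounded complete Reinhardt domains $D\subset\CC^n$.
\end{theorem}

\begin{proof}
By \cite{Ai}, $B(D)\geq1-(2/3)^{1/n}$ for every such $D$. Fix $r$ with $1-(2/3)^{1/n}<r<1$. It suffices to show that $B(\Omega_{n,p})\leq r$ for all small $p$.

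Call $\beta\in\ZZ_+^n$ primitive if its entries have greatest common divisor $1$. Every $\alpha\neq0$ is a positive integer multiple of exactly one primitive multi-index. Since $\sum_{\alpha\neq0}r^{|\alpha|}>\frac12$, there are $t\in(0,1)$ and a finite set $\cF$ of primitive multi-indices such that
$$
L:=\sum_{\beta\in\cF}\sum_{l=1}^\infty t^lr^{l|\beta|}>\frac12 .
$$

On the compact set $\{y\in[0,\infty)^n:\ s(y)\leq1\}$, the function $y^\beta/m_\beta$ attains its maximum $1$ only at $\beta/|\beta|$. These points are distinct for distinct $\beta\in\cF$. Hence there is $\theta<1$ such that, at each point of this set, at most one of these functions exceeds $\theta$.

Let $D:=\Omega_{n,p}$ and $\varphi_\beta(z):=z^\beta/m_\beta^{1/p}$. Then $\sup_D|\varphi_\beta|=1$. At each $z\in D$, at most one of the numbers $|\varphi_\beta(z)|$, $\beta\in\cF$, exceeds $\theta^{1/p}$. The function
$$
g:=\sum_{\beta\in\cF}\frac{t\varphi_\beta}{1-t\varphi_\beta}
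$$
is bounded on $D$, vanishes at $0$, and satisfies $\cM_D(g,r)=L$. Since $\Re\frac{\xi}{1-\xi}\geq-\frac{|\xi|}{1+|\xi|}$ for $\xi\in\DD$, we have
$$
\Re g\geq-\frac t{1+t}-|\cF|\,\theta^{1/p}>-\frac12
$$
for all sufficiently small $p$.

Fix such a $p$. For $\epsilon>0$, the function
$$
f_\epsilon:=\frac{1-\epsilon(1+2g)}{1+\epsilon(1+2g)}
$$
is bounded by $1$ on $D$. As $\epsilon\to0$, we have $f_\epsilon=1-2\epsilon-4\epsilon g+O(\epsilon^2)$ uniformly on $D$. By Cauchy's estimates, $\cM_D(h,r)\leq(1-r)^{-n}\sup_D|h|$ for every bounded holomorphic $h$. Therefore
$$
\cM_D(f_\epsilon,r)=1+2\epsilon(2L-1)+O(\epsilon^2),
$$
which exceeds $1$ for small $\epsilon$. Thus $B(D)\leq r$.
\end{proof}

\end{document}
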